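\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{hyp}[prop]{Hypotheses}
\newtheorem{nots}[prop]{Notations}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\V}{\overline{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\title{A short proof of the consistency of the water waves equations with some full dispersion shallow water models}
\author{Claude}
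\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Full dispersion versions of the Boussinesq and Green-Naghdi systems keep the exact dispersion relation of water waves. L.~Emerald proved that their precision is $O(\mu\epsilon)$ and $O(\mu^2\epsilon)$ respectively, where $\mu$ measures shallowness and $\epsilon$ nonlinearity. We give a short and self-contained proof. We show that the remainder of the classical shallow water expansion is a $C^1$ function of the water depth, uniformly in $\mu$. For a full dispersion model the remainder vanishes when the surface is flat, so the factor $\epsilon$ follows from the mean value inequality. The same fact controls the time derivative of the remainder and covers the different symmetrizations of the models at once.
\end{abstract}

\section{Introduction}
\subsection{Motivations}

A shallow water model has full dispersion when its linearization at rest is that of the water waves equations. Such models go back to Whitham \cite{Whitham}. Among the bidirectional ones are the Whitham-Boussinesq systems, see for instance \cite{DST}, and the modified Green-Naghdi systems of \cite{DIT}. The authors of \cite{DIT} conjectured that full dispersion improves the Green-Naghdi precision from $O(\mu^2)$ to $O(\mu^2\epsilon)$. Emerald \cite{Em} proved this in the sense of consistency. His results were extended to variable bottoms in \cite{Duchene, EP1}, and \cite{EP2} gives the full justification of one such system.

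The proof in \cite{Em} builds three approximate potentials containing a Fourier multiplier that depends on the vertical variable, and tracks the factor $\epsilon$ through their residuals. For the system written with the averaged velocity, it then differentiates the elliptic problem in time, solves two auxiliary boundary value problems, and estimates commutators between the multipliers and the depth.

Here these steps are replaced by one observation. Write the error of a full dispersion Green-Naghdi approximation as $\mu^2Q[h]\Delta\psi$, where $h=1+\epsilon\zeta$ is the depth. The classical expansion, which involves no Fourier multiplier, shows that $Q$ and its differential in $h$ are bounded uniformly in $\mu$. Full dispersion means that $Q[1]=0$. Hence both $Q[h]$ and $\partial_t(Q[h])$ are $O(\epsilon)$.

The ingredients are classical. The shallow water expansion and the energy estimate in the strip are those of \cite{AL, LB} and \cite[Chapters 2 and 3]{WWP}. Smooth dependence of the Dirichlet-to-Neumann operator on the surface is studied in \cite{CM, NR, WWP}, and Taylor's formula in $\epsilon$ is the usual way to small amplitude expansions \cite{AL}. Our contribution is to apply this last argument to the \emph{remainder} of the expansion in $\mu$. We prove the elliptic estimate that we need, and use no result of \cite{Em}.

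\subsection{Consistency problem}

Let $d\in\{1,2\}$, $X\in\R^d$, and let $\nabla$, $\Delta$ act on $X$. The parameters range over the shallow water regime $\mathcal A=\{0\le\epsilon\le1,\ 0<\mu\le\mu_{\max}\}$. The surface elevation $\zeta$ and the surface potential $\psi$ obey
\begin{equation}\label{WW}
\begin{cases}
\partial_t\zeta-\frac1\mu\mathcal G^\mu\psi=0,\\[2pt]
\partial_t\psi+\zeta+\frac\epsilon2|\nabla\psi|^2-\mu\epsilon\,\dfrac{(\frac1\mu\mathcal G^\mu\psi+\epsilon\nabla\zeta\cdot\nabla\psi)^2}{2(1+\epsilon^2\mu|\nabla\zeta|^2)}=0.
\end{cases}
\end{equation}

\begin{hyp}
The bottom is flat, and the depth satisfies everywhere
\begin{equation}\label{cav}
h:=1+\epsilon\zeta\ge h_{\min}>0.
\end{equation}
\end{hyp}

\begin{nots}
\begin{itemize}
\item $\Lambda=(1-\Delta)^{1/2}$ and $|f|_{H^s}=|\Lambda^sf|_{L^2(\R^d)}$. We write $\psi\in\dot H^{s+1}$ when $\psi\in L^2_{\rm loc}$ and $\nabla\psi\in H^s$.
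\item $\cS=\R^d\times(0,1)$, with vertical variable $z$ (that of \cite{Em} is $z-1$). The scalar product of $L^2(\cS)$ is $(\cdot,\cdot)$. The norm of $\cH^s=L^2(0,1;H^s)$ is $\|\cdot\|_s$, and $H^1_\star=\{u\in H^1(\cS):u|_{z=1}=0\}$.
\item Fix $t_0\in(d/2,2]$. We write $M(s)$ for constants $C(1/h_{\min},\mu_{\max},|\zeta|_{H^{\max(s,t_0+1)}})$ and $N(s)$ for constants $C(M(s),|\nabla\psi|_{H^s})$. All constants are nondecreasing in their arguments and independent of $(\epsilon,\mu)\in\mathcal A$.
\item We use the Fourier multipliers
\[
\F_1=\frac{\tanh(\sqrt\mu|D|)}{\sqrt\mu|D|},\qquad \F_2=\frac{3}{\mu|D|^2}(1-\F_1),\qquad \F_3=\F_2\F_1^{-1}.
\]
\end{itemize}
\end{nots}

The map $(X,z)\mapsto(X,zh-1)$ sends $\cS$ onto the fluid domain, and leads to the following definition.

\begin{defi}
Set $\nabla^\mu=(\sqrt\mu\nabla^T,\partial_z)^T$ and
\[
P[h]=\begin{pmatrix}hI_d&-\sqrt\mu\,z\nabla h\\-\sqrt\mu\,z\nabla h^T&\frac{1+\mu z^2|\nabla h|^2}{h}\end{pmatrix}.
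\]
For $\zeta\in H^{t_0+1}$ and $\psi\in\dot H^2$, the potential $\phi\in\psi+H^1_\star$ is the variational solution of
\[
\nabla^\mu\cdot P[h]\nabla^\mu\phi=0\ \text{ in }\cS,\qquad\phi|_{z=1}=\psi,\qquad\partial_z\phi|_{z=0}=0.
\]
The averaged horizontal velocity and the Dirichlet-to-Neumann operator are
\begin{equation}\label{Vdef}
\V=\frac1h\int_0^1(h\nabla\phi-z\nabla h\,\partial_z\phi)\,\dd z,\qquad\mathcal G^\mu\psi=-\mu\nabla\cdot(h\V).
\end{equation}
\end{defi}

The five propositions below are the main results of \cite{Em}; Remark \ref{compare} compares the statements. The first one expands $\V$.

\begin{prop}\label{PV}
Let $s\ge0$, let $\zeta\in H^{s+4}$ satisfy \eqref{cav}, and let $\psi\in\dot H^{s+5}$. Then
\begin{align}
|\V-\F_1\nabla\psi|_{H^s}&\le\mu\epsilon M(s+3)|\nabla\psi|_{H^{s+2}},\label{V1}\\
\big|\V-\F_1\nabla\psi-\tfrac{\mu\epsilon}3[h\nabla\zeta\Delta\psi+\nabla(\zeta(1+h)\Delta\psi)]\big|_{H^s}&\le\mu^2\epsilon M(s+3)|\nabla\psi|_{H^{s+4}},\label{V2}\\
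\big|\V-\nabla\psi-\tfrac\mu{3h}\nabla(h^3\F_2\Delta\psi)\big|_{H^s}&\le\mu^2\epsilon M(s+3)|\nabla\psi|_{H^{s+4}},\label{V3}\\
\big|\V-\nabla\psi-\tfrac\mu{3h}\nabla(h^3\F_3\nabla\cdot\V)\big|_{H^s}&\le\mu^2\epsilon M(s+4)|\nabla\psi|_{H^{s+4}}.\label{V4}
\end{align}
\end{prop}

\begin{defi}[Consistency]
The equations \eqref{WW} are consistent with a model at order $O(\mu^k\epsilon)$, with index $n$, if the following holds for all $s\ge0$ and $(\epsilon,\mu)\in\mathcal A$. Let $(\zeta,\psi)\in C(I;H^{s+n}\times\dot H^{s+n+1})$ solve \eqref{WW} and satisfy \eqref{cav} on a time interval $I$, and define $\V$ by \eqref{Vdef}. Then the left-hand side of the $j$-th equation of the model equals $\mu^k\epsilon R_j$, with $|R_j|_{H^s}\le N(s+n)$ on $I$.
\end{defi}

The interval $I$ is arbitrary. In particular it may be the interval $[0,T/\epsilon]$ of the existence theory \cite{AL, WWP}.

\begin{prop}\label{P1}
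The equations \eqref{WW} are consistent at order $O(\mu^2\epsilon)$ with
\begin{equation}\label{GN1}
\begin{cases}
\partial_t\zeta+\nabla\cdot(h\nabla\psi)+\frac\mu6\Delta\big(\F_2[h^3\Delta\psi]+h^3\F_2[\Delta\psi]\big)=0,\\[2pt]
\partial_t\psi+\zeta+\frac\epsilon2|\nabla\psi|^2-\frac{\mu\epsilon}2h^2\F_2[\Delta\psi]\Delta\psi=0.
\end{cases}
\end{equation}
More precisely, $|R_1|_{H^s}\le M(s+4)|\nabla\psi|_{H^{s+5}}$ and $|R_2|_{H^{s+1}}\le N(s+4)$.
\end{prop}

Given an operator $B$, put $T[h]V=-\frac1{3h}\nabla(B\nabla\cdot V)$ and consider
\begin{equation}\label{GN2}
\begin{cases}
\partial_t\zeta+\nabla\cdot(h\V)=0,\\[2pt]
\partial_t(\V+\mu T[h]\V)+\nabla\Big(\zeta+\frac\epsilon2|\V|^2+\mu\epsilon\V\cdot T[h]\V-\frac{\mu\epsilon}2h^2\F_3[\nabla\cdot\V]\nabla\cdot\V\Big)=0.
\end{cases}
\end{equation}

\begin{prop}\label{P2}
For $B=\frac12(h^3\F_3+\F_3h^3)$, the equations \eqref{WW} are consistent with \eqref{GN2} at order $O(\mu^2\epsilon)$, with $n=6$.
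\end{prop}

The last two statements concern the one-layer version of the system of \cite{DIT} and the Whitham-Boussinesq systems.

\begin{prop}\label{P3}
Proposition \ref{P2} also holds for $B=\sqrt{\F_3}\,h^3\sqrt{\F_3}$.
\end{prop}

\begin{prop}\label{P4}
Let $\G_1,\dots,\G_4$ be Fourier multipliers whose symbols satisfy
\begin{equation}\label{symb}
|G(\xi)|\le C,\qquad|G(\xi)-1|\le C\mu|\xi|^2.
\end{equation}
The equations \eqref{WW} are consistent at order $O(\mu\epsilon)$, with $n=4$, with
\begin{equation}\label{WB}
\begin{cases}
\partial_t\zeta+\F_1\Delta\psi+\epsilon\G_1\nabla\cdot(\zeta\G_2\nabla\psi)=0,\\
\partial_t\psi+\zeta+\frac\epsilon2\G_3|\G_4\nabla\psi|^2=0.
\end{cases}
\end{equation}
This remains true if the second equation is replaced by its gradient.
\end{prop}

The system of \cite{DST} corresponds to $\G_1=\G_2=\G_4=\F_1$ and $\G_3=1$.

\begin{rem}\label{compare}
We compare with the April 2020 version of \cite{Em}.
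\begin{itemize}
\item Proposition \ref{P1} is announced there with $n=4$. The proof given there yields the same bound on $R_1$ as ours, with $|\nabla\psi|_{H^{s+5}}$. Remark \ref{sharp} shows that this derivative cannot be saved.
\item In Proposition \ref{P2} the remainder is bounded there by $N(s+7)$. We obtain $N(s+6)$.
\item Propositions \ref{P3} and \ref{P4} have only formal proofs there.
\item We correct two misprints: $|D|$ for $|D|^2$ in the first definition of $\F_2$, and $(\F_1|\nabla\psi|)^2$ for $|\F_1\nabla\psi|^2$ in the system of \cite{DST}.
\end{itemize}
\end{rem}

\subsection{Outline}

In Section \ref{S2} we express $\V$ through one operator $K[h]$, study its dependence on $h$, and prove Proposition \ref{PV}. Sections \ref{S3} and \ref{S4} prove Propositions \ref{P1} and \ref{P2}, and Section \ref{S5} proves Propositions \ref{P3} and \ref{P4}. The appendix contains standard facts on products and multipliers.

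\section{Shallow water expansions of the averaged velocity}\label{S2}

\subsection{Formal construction}\label{formal}

The identities of this subsection are exact, and are justified in the next one. Let $\cD=\nabla-z\frac{\nabla h}h\partial_z$. This derivation acts as $\nabla$ on functions of $X$, and $\cD(zh)=0$. Expanding the divergence gives
\[
L:=-\nabla^\mu\cdot P[h]\nabla^\mu=-\frac1h\partial_z^2-\mu h\,\cD\cdot\cD .
\]
Let $L^{-1}g$ denote the solution of $Lu=g$ with $u|_{z=1}=0$ and $\partial_zu|_{z=0}=0$.

\step{1} \emph{A formula for $\V$.} Since $L\psi=-\mu h\Delta\psi$, we have $\phi=\psi+\mu u$ with $u=L^{-1}(h\Delta\psi)$. Insert this in \eqref{Vdef} and use $\int_0^1z\partial_zu\,\dd z=-\int_0^1u\,\dd z$. We get
\begin{equation}\label{VK}
\V=\nabla\psi+\frac\mu h\nabla(K[h]\Delta\psi),\qquad K[h]f:=h\int_0^1L^{-1}(hf)\,\dd z .
\end{equation}

\step{2} \emph{The classical expansion.} For $f=f(X)$, the profile $u_0=\frac12(h^2-(zh)^2)f$ satisfies both boundary conditions. Because $\cD(zh)=0$,
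\[
Lu_0=hf-\tfrac\mu2\big(h\Delta(h^2f)-z^2h^3\Delta f\big).
\]
Applying $L^{-1}$ gives
\begin{equation}\label{U}
L^{-1}(hf)=\tfrac12(1-z^2)h^2f+\mu U[h]f,\qquad U[h]f:=\tfrac12L^{-1}\big(h\Delta(h^2f)-z^2h^3\Delta f\big),
\end{equation}
and therefore
\begin{equation}\label{K1}
K[h]=\tfrac13h^3+\mu K_1[h],\qquad K_1[h]f:=h\int_0^1U[h]f\,\dd z.
\end{equation}

\step{3} \emph{The flat surface.} For $h=1$ the Fourier transform gives $L^{-1}f=\frac{1-\F_0}{\mu|D|^2}f$, where $\F_0=\frac{\cosh(z\sqrt\mu|D|)}{\cosh(\sqrt\mu|D|)}$. As $\int_0^1\F_0\,\dd z=\F_1$, we obtain
\begin{equation}\label{flat}
K[1]=\tfrac13\F_2,\qquad1+\mu\Delta K[1]=\F_1 .
\end{equation}

\subsection{Rigorous expansions}

Throughout this subsection $m>1+d/2$. The depths $h\in1+H^m$ with $\inf h>0$ form a convex open subset of $1+H^m$.

\begin{defi}
A family of linear operators $A[h]$ between two Banach spaces, depending also on $\mu$, is \emph{$m$-regular} if $h\mapsto A[h]$ is $C^1$ on this set for the operator norm, and
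\[
\|A[h]\|+\|\dd A[h]\|\le C_h .
\]
Here and below $C_h$ stands for a constant $C(1/\inf h,\mu_{\max},|h-1|_{H^m})$.
\end{defi}

Sums and compositions of $m$-regular families are $m$-regular. So is $A^{-1}$, if it exists and $\|A^{-1}\|\le C_h$, because $\dd(A^{-1})=-A^{-1}(\dd A)A^{-1}$. Operators independent of $h$ and bounded uniformly in $\mu$ are $m$-regular. By Lemma \ref{prod}, multiplication by $h$ or $1/h$ is $m$-regular on $H^\sigma$ and $\cH^\sigma$ for $0\le\sigma\le m$. The same holds for multiplication by $\nabla h$, hence by $P[h]$, for $0\le\sigma\le m-1$.

\begin{lem}\label{MV}
If $A$ is $m$-regular and $h=1+\epsilon\zeta$ satisfies \eqref{cav}, then $\|A[h]-A[1]\|\le\epsilon M(m)$.
\end{lem}
\begin{proof}
We have $A[h]-A[1]=\epsilon\int_0^1\dd A[1+\theta\epsilon\zeta](\zeta)\,\dd\theta$, and $1+\theta\epsilon\zeta\ge\min(1,h_{\min})$.
\end{proof}

\step{1} We solve the elliptic problem. This is the only elliptic estimate in the paper.

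\begin{lem}\label{ell}
Let $0\le\sigma\le m-1$. For $g\in\cH^\sigma$ there is a unique $u=L^{-1}g\in H^1_\star$ such that $(P[h]\nabla^\mu u,\nabla^\mu\varphi)=(g,\varphi)$ for all $\varphi\in H^1_\star$. The families $L^{-1}$ and $\nabla^\mu L^{-1}$ are $m$-regular from $\cH^\sigma$ to $\cH^\sigma$.
\end{lem}
\begin{proof}
For $u\in H^1_\star$ we have $u=-\int_z^1\partial_zu$. So it suffices to treat $\nabla^\mu L^{-1}$, and $Y=\nabla^\mu H^1_\star$ is closed in $L^2(\cS)^{d+1}$. Let $\Pi$ be the orthogonal projection onto $Y$. It commutes with the bounded self-adjoint operator $\Lambda^{-\sigma}$, which leaves $Y$ invariant. Hence $\Pi$ maps $\cH^\sigma$ to $Y^\sigma:=Y\cap\cH^\sigma$ with norm at most one, and $\Lambda^\sigma Y^\sigma\subset Y$.

The family $E[h]=\Pi P[h]$ is thus $m$-regular on $Y^\sigma$, and $E[1]=\mathrm{Id}$. Since $(g,\varphi)=-(\int_0^zg,\partial_z\varphi)$, the problem reads
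\[
E[h]\nabla^\mu u=-\Pi\Big(e_z\int_0^zg\Big),
\]
where $e_z$ is the vertical unit vector. It remains to invert $E[h]$ on $Y^\sigma$ with a bound $C_h$; the case $\sigma=0$ gives uniqueness.

For $\Theta=(\Theta',\Theta_z)\in\R^{d+1}$,
\[
P[h]\Theta\cdot\Theta=h\Big|\Theta'-\sqrt\mu\,z\frac{\nabla h}h\Theta_z\Big|^2+\frac{\Theta_z^2}h\ge\frac{|\Theta|^2}{C_h}.
\]
So $\|\Theta\|_0\le C_h\|E\Theta\|_0$ for $\Theta\in Y$. For $\Theta\in Y^\sigma$,
\[
C_h^{-1}\|\Theta\|_\sigma^2\le(P\Lambda^\sigma\Theta,\Lambda^\sigma\Theta)=(\Lambda^\sigma E\Theta,\Lambda^\sigma\Theta)-([\Lambda^\sigma,P]\Theta,\Lambda^\sigma\Theta).
\]
Choose $\delta\in(0,1]$ with $m-1-\delta>d/2$. Lemma \ref{prod}, applied to the entries of $P-I$ with $r=m-1$, gives $\|\Theta\|_\sigma\le C_h(\|E\Theta\|_\sigma+\|\Theta\|_{\sigma-\delta})$. For every $\kappa>0$ we have $\|\Theta\|_{\sigma-\delta}\le\kappa\|\Theta\|_\sigma+C_\kappa\|\Theta\|_0$. Taking $\kappa$ small, we conclude that
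\[
\|\Theta\|_\sigma\le C_h\|E[h]\Theta\|_\sigma .
\]
This bound is uniform along the segment from $1$ to $h$. By the Neumann series, the points of the segment where $E$ is invertible form an open and closed set. This set contains $1$, hence also $h$.
\end{proof}

The identities of Subsection \ref{formal} now hold for $m\ge2$, $\psi\in\dot H^2$ and $f\in H^2$. Indeed $P\nabla^\mu\psi$ and $P\nabla^\mu u_0$ belong to $H^1(\cS)$ and their vertical components vanish at $z=0$, so Green's formula applies.

\step{2} We apply the composition rule to $K$ and to the operators which replace it in the models. For $\F\in\{\F_2,\F_3\}$, call \emph{orderings of $h^3\F$} the three operators
\[
h^3\F,\qquad\tfrac12(h^3\F+\F h^3),\qquad\sqrt\F\,h^3\sqrt\F .
\]
If $B$ is one of them, then $B[1]=\F$, and we define $B_1$ by $B=h^3+\mu B_1$.

\begin{lem}\label{Kreg}
Let $B$ be an ordering of $h^3\F_2$ or of $h^3\F_3$.
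\begin{enumerate}
\item For $0\le\sigma\le m-1$, the families $K$, $\sqrt\mu\nabla K$ and $B$ are $m$-regular from $H^\sigma$ to $H^\sigma$.
\item For $0\le\sigma\le m-2$, the families $K_1$ and $B_1$ are $m$-regular from $H^{\sigma+2}$ to $H^\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
For $K$, $\sqrt\mu\nabla K$ and $K_1$, use Lemma \ref{ell} in \eqref{VK}, \eqref{U} and \eqref{K1}. For $B$ and $B_1$, use Lemma \ref{mult} and the identity
\begin{equation}\label{tel}
\G a\G'-a=(\G-1)a\G'+a(\G'-1)
\end{equation}
with $a=h^3$.
\end{proof}

\step{3} \emph{Proof of Proposition \ref{PV}.} By \eqref{VK} and \eqref{flat},
\[
\V-\F_1\nabla\psi=\mu\Big(\frac1h\nabla K[h]-\nabla K[1]\Big)\Delta\psi .
\]
The family $\frac1h\nabla K$ is $(s+3)$-regular from $H^{s+1}$ to $H^s$, so Lemma \ref{MV} gives \eqref{V1}. By \eqref{K1}, the right-hand side also equals
\[
\frac\mu3\Big(\frac1h\nabla(h^3\Delta\psi)-\nabla\Delta\psi\Big)+\mu^2\Big(\frac1h\nabla K_1[h]-\nabla K_1[1]\Big)\Delta\psi .
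\]
The first term is $\frac\mu3[h\nabla h\Delta\psi+\nabla((h^2-1)\Delta\psi)]$, which is the corrector in \eqref{V2}. The family $\frac1h\nabla K_1$ is $(s+3)$-regular from $H^{s+3}$ to $H^s$, so Lemma \ref{MV} gives \eqref{V2}.

Let $B$ be an ordering of $h^3\F_2$. Then $K-\frac13B=\mu(K_1-\frac13B_1)$ vanishes at $h=1$ by \eqref{flat}. Lemmas \ref{Kreg} and \ref{MV} yield
\begin{equation}\label{KB}
|(K-\tfrac13B)f|_{H^\sigma}\le\mu\epsilon M(\sigma+2)|f|_{H^{\sigma+2}}\qquad(\sigma\ge1).
\end{equation}
With $\sigma=s+1$ and $B=h^3\F_2$, this and \eqref{VK} give \eqref{V3}.

Finally, \eqref{V4} follows from Lemma \ref{MV} and the next lemma, with $B=h^3\F_3$. \qed

\begin{lem}\label{Qlem}
Let $B$ be an ordering of $h^3\F_3$, and let $s\ge0$. Then
\begin{equation}\label{Qid}
\V-\frac\mu{3h}\nabla(B\nabla\cdot\V)=\nabla\psi+\mu^2Q[h]\Delta\psi,
\end{equation}
where $Q[1]=0$ and $Q$ is $(s+4)$-regular from $H^{s+3}$ to $H^s$. Moreover $\mu Q$ is $(s+4)$-regular from $H^{s+2}$ to $H^s$.
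\end{lem}
\begin{proof}
Substituting \eqref{VK} in the left-hand side gives \eqref{Qid} with
\begin{equation}\label{muQ}
\mu Q=\frac1h\nabla\Big(K-\frac13B-\frac13B\,\nabla\cdot\frac\mu h\nabla K\Big).
\end{equation}
At $h=1$ the bracket equals $\frac13(\F_2-\F_3\F_1)=0$, by \eqref{flat}. The regularity of $\mu Q$ follows from \eqref{muQ} and Lemma \ref{Kreg}, since $K$, $B$ and $\mu\nabla K$ are $(s+4)$-regular on $H^{s+2}$. Dividing by $\mu$,
\[
Q=\frac1h\nabla\Big(K_1-\frac13B_1-\frac13B\,\nabla\cdot\frac1h\nabla K\Big).
\]
By Lemma \ref{Kreg}, each term in this bracket is $(s+4)$-regular from $H^{s+3}$ to $H^{s+1}$.
\end{proof}

\begin{rem}
The two approximations of the potential in \cite{Em} follow in the same way. Comparing \eqref{U} with its value at $h=1$ gives
\begin{align*}
\phi-\F_0\psi-\tfrac\mu2(1-z^2)(h^2-1)\Delta\psi&=\mu^2(U[h]-U[1])\Delta\psi,\\
\phi-\psi-h^2(\F_0-1)\psi&=\mu^2(U[h]-h^2U[1])\Delta\psi .
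\end{align*}
By Lemmas \ref{ell} and \ref{MV} with $m=\max(s+2,t_0+1)$, the $\nabla^\mu$-gradient of each side is bounded in $\cH^s$ by $\mu^2\epsilon M(s+2)|\nabla\psi|_{H^{s+3}}$.
\end{rem}

\section{The first full dispersion Green-Naghdi system}\label{S3}

\subsection{Derivation}

By \eqref{Vdef} and \eqref{VK}, the system \eqref{WW} is exactly
\begin{equation}\label{WWK}
\begin{cases}
\partial_t\zeta=-\nabla\cdot(h\nabla\psi)-\mu\Delta K\Delta\psi=-b-\nabla h\cdot\nabla\psi,\\
\partial_t\psi=-\zeta-\frac\epsilon2|\nabla\psi|^2+\mu\epsilon\Gamma,
\end{cases}
\end{equation}
where
\[
b=h\Delta\psi+\mu\Delta K\Delta\psi,\qquad\Gamma=\frac{b^2}{2(1+\mu|\nabla h|^2)}.
\]
The model \eqref{GN1} replaces $K$ by $\frac13B$, with $B=\frac12(h^3\F_2+\F_2h^3)$, and $2\Gamma$ by $h^2\F_2[\Delta\psi]\Delta\psi$. Since $\Gamma$ already carries the factor $\mu\epsilon$, we only need its leading order in $\mu$.

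\begin{lem}\label{Gam}
For $s\ge0$, the functions $b,\Gamma\in H^{s+2}$ depend continuously on $\zeta,\nabla\psi\in H^{s+4}$, and
\[
|b|_{H^{s+2}}+|\Gamma|_{H^{s+2}}\le N(s+4),\qquad|2\Gamma-h^2(\Delta\psi)^2|_{H^{s+1}}\le\mu N(s+4).
\]
\end{lem}
\begin{proof}
Lemma \ref{Kreg} with $m=s+4$ bounds $K\Delta\psi$ and $\sqrt\mu\nabla K\Delta\psi$ in $H^{s+3}$ by $N(s+4)$, and gives their continuity. The bound on the second one controls $b$ in $H^{s+2}$, and then $\Gamma$ by Lemma \ref{prod}. The bound on the first one gives $|b-h\Delta\psi|_{H^{s+1}}\le\mu N(s+4)$. We conclude with
\[
2\Gamma-h^2(\Delta\psi)^2=(b-h\Delta\psi)(b+h\Delta\psi)-2\mu|\nabla h|^2\Gamma.\qedhere
\]
\end{proof}

\subsection{Consistency}

\begin{proof}[Proof of Proposition \ref{P1}]
By \eqref{WWK}, the left-hand sides of \eqref{GN1} are
\begin{align}
\mu^2\epsilon R_1&=\mu\Delta(\tfrac13B-K)\Delta\psi,\label{R1}\\
\mu^2\epsilon R_2&=\tfrac{\mu\epsilon}2\big(2\Gamma-h^2(\Delta\psi)^2-h^2\Delta\psi\,(\F_2-1)\Delta\psi\big).\notag
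\end{align}
The bound on $R_1$ is \eqref{KB} with $\sigma=s+2$. The bound on $R_2$ follows from Lemmas \ref{Gam} and \ref{mult}.
\end{proof}

\begin{rem}\label{sharp}
The expression $R_1$ in \eqref{R1} admits no bound $|R_1|_{H^s}\le N(s+4)$, even for $\zeta,\psi\in C_c^\infty$. To see this, fix $\epsilon>0$ and $\zeta\ne0$, and let $\mu\to0$. For $g\in C_c^\infty(\R^d)$ and $j\in\mathbb N$, the substitution leading to \eqref{U} gives
\[
L^{-1}(z^jg)=\frac{1-z^{j+2}}{(j+1)(j+2)}\,hg+O(\mu)
\]
in every $\cH^\sigma$. Also $(\F_2-1)g/\mu\to\frac25\Delta g$. Hence
\[
K_1f\to\tfrac16h^3\Delta(h^2f)-\tfrac1{30}h^5\Delta f,\qquad\tfrac13B_1f\to\tfrac1{15}\big(h^3\Delta f+\Delta(h^3f)\big).
\]
So $\epsilon R_1$ tends to a differential expression in $\psi$ with principal part $\frac2{15}(h^3-h^5)\Delta^3\psi$. For $\psi=k^{-s-5}\zeta(X)\cos(kX_1)$ and $k\to\infty$, this limit is unbounded in $H^s$, while $|\nabla\psi|_{H^{s+4}}$ stays bounded.
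\end{rem}

\section{The second full dispersion Green-Naghdi system}\label{S4}

In this section $B$ is any ordering of $h^3\F_3$.

\subsection{Derivation}

The first equation of \eqref{GN2} is exact. For the second one, \eqref{Qid} reads
\[
\V+\mu T[h]\V=\nabla\psi+\mu^2Q\Delta\psi .
\]
Use this to eliminate $T[h]\V$, and use \eqref{WWK} to eliminate $\partial_t\nabla\psi$. The left-hand side of the second equation of \eqref{GN2} becomes
\begin{equation}\label{res}
\mu^2\partial_t(Q\Delta\psi)+\epsilon\nabla J,
\end{equation}
where
\[
J=-\tfrac12|\V-\nabla\psi|^2+\mu^2\V\cdot Q\Delta\psi+\tfrac\mu2\big(2\Gamma-h^2\F_3[\nabla\cdot\V]\nabla\cdot\V\big).
\]

\subsection{Consistency}\label{cons2}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\zeta,\nabla\psi\in C(I;H^{s+6})$. We bound the two terms of \eqref{res}.

\step{1} We work in the algebra $H^{s+2}$. By \eqref{VK} and Lemma \ref{Kreg}, $|\V-\nabla\psi|_{H^{s+3}}\le\mu N(s+6)$. With Lemma \ref{mult}, it follows that $\nabla\cdot\V$ and $\F_3\nabla\cdot\V$ are within $\mu N(s+6)$ of $\Delta\psi$ in $H^{s+2}$. By Lemma \ref{Gam}, $2\Gamma$ is within $\mu N(s+6)$ of $h^2(\Delta\psi)^2$ in $H^{s+2}$. By Lemma \ref{Qlem}, $|Q\Delta\psi|_{H^{s+2}}\le N(s+6)$. Therefore
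\[
|J|_{H^{s+2}}\le\mu^2N(s+6).
\]

\step{2} By Lemma \ref{Gam} and \eqref{WWK}, $\partial_t\zeta$ and $\Gamma$ are continuous in time with values in $H^{s+4}$, and bounded there by $N(s+6)$. In particular $\zeta\in C^1(I;H^{s+4})$ and $\Delta\psi\in C^1(I;H^{s+2})$. The last assertion of Lemma \ref{Qlem} then allows us to use the chain rule:
\[
\partial_t(Q\Delta\psi)=\epsilon\,\dd Q[h](\partial_t\zeta)\Delta\psi-Q\Delta\big(\zeta+\tfrac\epsilon2|\nabla\psi|^2\big)+\epsilon\,(\mu Q)\Delta\Gamma .
\]
Each term is bounded in $H^s$ by $\epsilon N(s+6)$. For the first we use that $Q$ is $(s+4)$-regular from $H^{s+3}$ to $H^s$. For the second we use in addition $Q[1]=0$ and Lemma \ref{MV}. For the third we use that $\mu Q$ is bounded from $H^{s+2}$ to $H^s$.

Thus \eqref{res} is bounded in $H^s$ by $\mu^2\epsilon N(s+6)$.
\end{proof}

\section{Other full dispersion models from the literature}\label{S5}

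\subsection{Green-Naghdi systems}

Section \ref{S4} applies to every ordering of $h^3\F_3$. The choice $B=\sqrt{\F_3}\,h^3\sqrt{\F_3}$ proves Proposition \ref{P3}. The choice $B=h^3\F_3$ gives the same result for the non-symmetric system also considered in \cite{Em}.

\subsection{Whitham-Boussinesq systems}

\begin{proof}[Proof of Proposition \ref{P4}]
By \eqref{WWK} and \eqref{flat}, the left-hand sides of \eqref{WB} are
\begin{align*}
\mu\epsilon R_1&=-\mu\Delta(K[h]-K[1])\Delta\psi+\epsilon\nabla\cdot\big((\G_1\zeta\G_2-\zeta)\nabla\psi\big),\\
\mu\epsilon R_2&=\mu\epsilon\Gamma+\tfrac\epsilon2(\G_3-1)|\G_4\nabla\psi|^2+\tfrac\epsilon2\big((\G_4-1)\nabla\psi\big)\cdot\big((\G_4+1)\nabla\psi\big).
\end{align*}
The family $K$ is $(s+3)$-regular on $H^{s+2}$. So Lemma \ref{MV}, together with \eqref{symb} and \eqref{tel} for $a=\zeta$, gives $|R_1|_{H^s}\le N(s+3)$. Lemma \ref{Gam} and \eqref{symb} give $|R_2|_{H^{s+1}}\le N(s+4)$, which also covers the gradient form.
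\end{proof}

\appendix
\section{Technical tools}

\begin{lem}\label{prod}
Let $r>d/2$, $0\le\sigma\le r$ and $a\in H^r$.
\begin{enumerate}
\item $|af|_{H^\sigma}\le C|a|_{H^r}|f|_{H^\sigma}$.
\item If $0\le\delta\le1$ and $r-\delta>d/2$, then $|[\Lambda^\sigma,a]f|_{L^2}\le C|a|_{H^r}|f|_{H^{\sigma-\delta}}$.
\item If $1+a\ge c>0$, then $|(1+a)^{-1}-1|_{H^r}\le C(1/c,|a|_{H^r})$.
\end{enumerate}
\end{lem}
\begin{proof}
These estimates are classical, see \cite[Appendix B]{WWP}; the third is Moser's composition estimate. We recall the proof of the second. For $\delta=0$ it implies the first, since $H^r\subset L^\infty$.

Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $p=\langle\xi-\eta\rangle$ and $q=\langle\eta\rangle$. If $p\ge q/2$, then $|\langle\xi\rangle^\sigma-q^\sigma|\le Cp^\sigma\le Cp^rq^{\sigma-r}$. Otherwise the mean value theorem gives $|\langle\xi\rangle^\sigma-q^\sigma|\le Cpq^{\sigma-1}\le Cp^\delta q^{\sigma-\delta}$. In both cases
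\[
|\langle\xi\rangle^\sigma-\langle\eta\rangle^\sigma|\le Cp^rq^{\sigma-\delta}\,(p^{\delta-r}+q^{\delta-r}).
\]
Since $\langle\cdot\rangle^{\delta-r}\in L^2$, the claim follows from the Cauchy-Schwarz inequality and Young's inequality $L^1*L^2\subset L^2$.
\end{proof}

\begin{lem}\label{mult}
The multipliers $\F_1,\F_2,\F_3$ and their square roots satisfy \eqref{symb}. Any $\G$ satisfying \eqref{symb} obeys $|\G f|_{H^\sigma}\le C|f|_{H^\sigma}$ and $|(\G-1)f|_{H^\sigma}\le C\mu|f|_{H^{\sigma+2}}$.
\end{lem}
\begin{proof}
With $x=\sqrt\mu|\xi|$, the three symbols are $\frac{\tanh x}x$, $\frac{3(x-\tanh x)}{x^3}$ and $\frac{3(x\coth x-1)}{x^2}$. These functions are smooth, even, positive, bounded and equal to $1$ at $0$, so they differ from $1$ by at most $Cx^2$. Moreover $|\sqrt F-1|\le|F-1|$ for $F\ge0$. The operator bounds follow from Plancherel's theorem.
\end{proof}

\end{document}
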